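# Uniqueness without convexity for parabolic equations with superlinear singular gradient terms, and a sharp criterion at natural growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uniqueness of unbounded solutions of $u_t-\Delta_pu=H(t,x,u,\nabla u)$ with no convexity assumption on $H$. The model is $H=g(u)|\nabla u|^q+h(u)f$, with $g,h$ possibly singular at zero. For $q<p\le2$ we prove the comparison principle in the critical class in which solutions are known to exist. For $p>2$ we prove it for nonnegative critical initial data and nonnegative forcing above the Aronson–Serrin exponent.

At natural growth, $p=q=2$, the existence class is no longer a uniqueness class, and we find the exact rearrangement invariant condition that restores uniqueness. If $|D^2_\xi H|\le2\gamma$, it is $\int_0e^{-\gamma u_0^*(s)}\,ds/s=\infty$. Uniqueness fails even for $u_t-\Delta u=u_{x_1}^2-u_{x_2}^2$, with a datum of size $\log\log(1/|x|)$.

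## 1. Introduction

This paper concerns uniqueness for problems modelled on
$$
\begin{cases}
u_t-\Delta_pu=g(u)|\nabla u|^q+h(u)f&\text{in }Q_T=(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0)=u_0&\text{in }\Omega,
\end{cases}\tag{1.1}
$$
where $\Omega\subset\mathbb R^N$, $N\ge2$, is bounded and open. For $p=q=2$ and $g=h=1$ this is the Kardar–Parisi–Zhang equation of surface growth. In its anisotropic version [W] the gradient term is $u_{x_1}^2-u_{x_2}^2$, which is neither convex nor concave.

Existence for superlinear $q<p$ is due to Magliocca [M] when $g=h=1$, and to Magliocca and Oliva [MO] when $g,h$ are singular. If $g(s)\le Cs^{-\theta}$ at infinity, the critical space for $u_0$ is $L^\sigma(\Omega)$ with $\sigma=N(q-p+1-\theta)/(p-q)$, and a suitable power of the solution has finite energy. When $q=p$, powers are replaced by exponentials [DGP]. Uniqueness fails outside these classes [BSW, BP], so the question is whether it holds inside them.

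Two methods have been used for unbounded solutions.

- *Linearization* needs more integrability of $\nabla u$ than the existence class provides, unless $q$ is small.
- The *convexity method* of Barles and Porretta [BP] covers $q<p=2$ for Hamiltonians that are convex, at least at infinity [LP, MP].

Leonori and Magliocca [LM] adapted both methods to parabolic operators of $p$-Laplace type, with restrictions on the exponents or on the structure. See [LPR] for the stationary case with $p>2$.

At natural growth, bounded solutions are unique without convexity [BM, K]. For unbounded solutions, uniqueness is known for convex or concave Hamiltonians [BH, DL] and for certain perturbations of them [FHT]. To our knowledge it was not known whether convexity can be dropped.

We first show that, for $q<p\le2$, neither convexity nor any further restriction on $q$ is needed (Theorem 2.2). The result allows measurable coefficients, critical data and monotone singular terms. For $p>2$ we treat nonnegative critical initial data with more integrable forcing (Theorem 2.3).

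We then settle the case $p=q=2$, where the answer is different. Existence holds if $u_0$ is exponentially integrable, but uniqueness requires, roughly, *double* exponential integrability. Theorem 2.4 gives the necessary and sufficient condition. Theorem 2.5 shows that nonuniqueness occurs for the anisotropic KPZ equation itself.

The uniqueness proofs use Lyapunov functions of the pair of solutions $(u,v)$. These control a large multiple of $u-v$ with bounds independent of the multiple. Functions of two unknowns are implicit in [BM, BP] and are a standard tool for reaction–diffusion systems [Mo]. We also borrow the continuity argument of [M, MO], and the use of $o(1/t)$ smoothing estimates from [BC].

Section 2 contains the statements. Section 3 treats $q<p$, and Section 4 proves uniqueness at natural growth. Section 5 contains the counterexamples, and Section 6 some comments.

### 1.1. Notations and preliminaries

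We write $T_k(s)=\max(-k,\min(s,k))$, $G_k(s)=s-T_k(s)$ and $\Box=\partial_t-\Delta$. The decreasing rearrangement of $|u_0|$ is $u_0^*$. Positive constants $c,C$ may change from line to line, and $X\approx Y$ means $cY\le X\le CY$.

For $1<p<N$ and $\sigma>1$ we put
$$\beta=\frac{\sigma+p-2}{p},\qquad \mu=p\beta+\frac{p\sigma}N ,$$
and we consider exponents $(r,m)$ with
$$\frac{N(p-2)+p\sigma}{r}+\frac{N\sigma}{m}\le N(p-1)+p\sigma,\qquad 1\le r\le\frac{p\beta}{p-1}.\tag{F}$$
The first condition is that of [M, MO]. The second is the range of the following Gagliardo–Nirenberg inequality.

**Lemma 1.1.** *Let $I$ be a time interval. Let $y\ge0$ vanish outside $\Omega$, with $y^\beta\in L^p(I;W^{1,p}(\mathbb R^N))$, and set $\mathsf E=\sup_I\int y^\sigma+\iint|\nabla y^\beta|^p$. Then, for $(r,m)$ as in (F) and some $e>0$,*
$$\iint y^\mu\le C\,\mathsf E^{1+p/N},\qquad \iint|f|y^{\sigma-1}\le C\|f\|_{L^r(I;L^m)}\mathsf E^{e}.$$

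*Proof.* By Sobolev's inequality, $\mathsf E$ controls $y$ in $L^\infty(L^\sigma)$ and in $L^{p\beta}(L^{p^*\beta})$. Hölder's inequality gives the first bound. For the second, interpolate with parameter $p\beta/(r'(\sigma-1))\in[0,1]$. This bounds $y$ in $L^{r'(\sigma-1)}(L^{m'(\sigma-1)})$, where $m$ gives equality in (F). ∎

## 2. Assumptions and main results

### 2.1. Subnatural growth

Let $1<p<N$ and consider
$$u_t-\operatorname{div}a(t,x,\nabla u)=H(t,x,u,\nabla u)\ \text{ in }Q_T,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0.\tag{P}$$
Here $a$ is a Carathéodory field with $a(t,x,0)=0$. Omitting $(t,x)$, we assume
$$
\begin{aligned}
(a(\xi)-a(\eta))\cdot(\xi-\eta)&\ge\alpha(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\qquad\alpha>0,\\
|a(\xi)-a(\eta)|&\le C(|\xi|+|\eta|)^{p-2}|\xi-\eta| .
\end{aligned}\tag{A}
$$
The exponents satisfy
$$\theta\ge0,\qquad \frac{p(1+\theta)}2<q<p,\qquad \sigma>1,\qquad \sigma\ge\frac{N(q-p+1-\theta)}{p-q}.\tag{Q}$$
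This includes the whole superlinear range of [MO]. The last inequality is equivalent to
$$\sigma-2+\frac{p(1-\theta)}{p-q}\le\mu.\tag{2.1}$$
We assume one of the following.

**(H1)** *Signed case.* Here $\theta=0$. The Carathéodory function $H$ is nonincreasing in $s$, and
$$|H(s,\xi)|\le C|\xi|^q+f,\qquad |H(s,\xi)-H(s,\eta)|\le C(|\xi|+|\eta|)^{q-1}|\xi-\eta|,$$
where $0\le f\in L^r(0,T;L^m(\Omega))$ and (F) holds.

**(H2)** *Singular case.* Here $H=g(s)|\xi|^q+h(s)f$ with $0\le f\in L^1(Q_T)$. The functions $g,h:[0,\infty)\to[0,\infty]$ are continuous, nonincreasing and finite on $(0,\infty)$, and $g(s)\le Cs^{-\theta}$ for $s\ge1$. Solutions are required to be nonnegative, and $0\cdot\infty=0$.

We abbreviate $H_u=H(t,x,u,\nabla u)$.

**Definition 2.1.** A function $u\in C([0,T];L^1(\Omega))$ with $u(0)=u_0$ is a *solution of* (P) *in* $\mathcal X_\sigma$ if
$$u\in L^\infty(0,T;L^\sigma(\Omega)),\qquad(1+|u|)^{\beta-1}u\in L^p(0,T;W^{1,p}_0(\Omega)),\qquad H_u\in L^1(0,T;L^1_{\rm loc}(\Omega)),$$
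and, for every $S\in C^2(\mathbb R)$ with $S'$ compactly supported,
$$S(u)_t-\operatorname{div}\big(S'(u)a(\nabla u)\big)=S'(u)H_u-S''(u)\,a(\nabla u)\cdot\nabla u\quad\text{in }\mathcal D'(Q_T).\tag{2.2}$$

This is the regularity obtained in [M] and in the main theorem of [MO]. If $\sigma\ge2$ the energy is finite, and distributional solutions with this regularity satisfy (2.2) and are continuous in $L^1$ (see [P]). If $\sigma<2$ we work with renormalized solutions, as in [M, MP].

**Theorem 2.2.** *Let $p\le2$ and assume (A), (Q), and either (H1) or (H2). If $u,v$ are solutions in $\mathcal X_\sigma$ with $u_0\le v_0$, then $u\le v$. In particular, (P) has at most one solution in $\mathcal X_\sigma$.*

*Under (H1), for each solution $u$ there are $C,\eta>0$ such that every solution $v$ with $\|u_0-v_0\|_{L^\sigma}\le\eta$ satisfies*
$$\sup_{t}\|u(t)-v(t)\|_{L^\sigma}\le C\|u_0-v_0\|_{L^\sigma}.$$

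**Theorem 2.3.** *Let $p>2$ and assume (A), (Q) and (H2). Let $u,v$ be solutions in $\mathcal X_\sigma$ with $u_0\le v_0$. If $u$ is bounded, or if $f\in L^m(Q_T)$ with $m>1+N/p$, then $u\le v$.*

### 2.2. Natural growth

Now consider
$$u_t-\Delta u=H(t,x,\nabla u)\ \text{ in }Q_T,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0,\tag{K}$$
where $H$ is measurable in $(t,x)$, of class $C^1$ in $\xi$, and
$$H(t,x,0)=0,\qquad D_\xi H(t,x,0)=0,\qquad|D_\xi H(t,x,\xi)-D_\xi H(t,x,\eta)|\le2\gamma|\xi-\eta|.\tag{H3}$$
The datum satisfies
$$e^{\lambda|u_0|}\in L^1(\Omega)\quad\text{for every }\lambda>0.\tag{ID}$$
A *solution in* $\mathcal X_{\exp}$ is a distributional solution $u\in C([0,T];L^1(\Omega))$ with $u(0)=u_0$ and
$$e^{\lambda u}-1\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega))\quad\text{for every }\lambda\in\mathbb R.$$
Such a solution always exists; see [DGP] or the proof of Lemma 5.1.

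**Theorem 2.4.** *Let $u_0$ satisfy (ID), let $\gamma>0$, and consider the condition*
$$\int_0^{|\Omega|}e^{-\gamma u_0^*(s)}\,\frac{ds}s=\infty.\tag{U}$$

1. *If (U) holds, then for every $H$ satisfying (H3), problem (K) has exactly one solution in $\mathcal X_{\exp}$.*
2. *If (U) fails, there are a datum with the same rearrangement $u_0^*$ and a coefficient $b(x)\in\{-\gamma,\gamma\}$ such that (K), with $H=b(x)|\xi|^2$, has at least two solutions in $\mathcal X_{\exp}$.*

Nonuniqueness does not depend on rough coefficients.

**Theorem 2.5.** *Let $\Omega=\{|x|<1/e\}\subset\mathbb R^2$ and*
$$H(\xi)=\xi_1^2-\xi_2^2,\qquad u_0(x)=6\,\operatorname{sign}(|x_2|-|x_1|)\,\log\log\frac1{|x|}.$$
*Then (K) has at least two solutions in $\mathcal X_{\exp}$.*

By Theorem 2.4, the solution becomes unique if the factor $6$ is replaced by $1$.

## 3. Comparison for subnatural growth

By Lemma 1.1, a solution in $\mathcal X_\sigma$ satisfies
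$$(1+|u|)^{\sigma-2}|\nabla u|^p+(1+|u|)^\mu+\iota f(1+|u|)^{\sigma-1}\in L^1(Q_T),\tag{3.1}$$
where $\iota=1$ under (H1) and $\iota=0$ under (H2).

Under (H1) we set $k=0$. Under (H2) we fix an arbitrary $k>0$, on which constants may depend. It suffices to prove $u\le v+k$. Put $\bar\sigma=\min(\sigma,2)$.

### 3.1. A chain rule for two solutions

**Lemma 3.1.** *Let $\Psi(s_1,s_2)$ have locally Lipschitz gradient $(\Psi_1,\Psi_2)$. Suppose that $\Psi$ is $C^2$ in an open set $E\subset\{s_1>s_2+k\}$, that $\Psi$ and $\nabla\Psi$ vanish outside $E$, that $\Psi_2\le0$, and that*
$$|\nabla\Psi|\le C(1+|s_1|+|s_2|)^{\bar\sigma-1},\qquad|\nabla\Psi_i|\le C(1+|s_i|)^{\bar\sigma-2}\quad(i=1,2).\tag{3.2}$$
*Under (H2), consider only $s_1,s_2\ge0$ and assume also $\Psi_1+\Psi_2\le0$. Then, for $0\le t_0<t\le T$,*
$$\int_\Omega\Psi(u,v)(t)+\int_{t_0}^t\!\!\int_\Omega\mathcal Q\le\int_\Omega\Psi(u,v)(t_0)+\int_{t_0}^t\!\!\int_\Omega\mathcal H,$$
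*where*
$$
\begin{aligned}
\mathcal Q&=a(\nabla u)\cdot\nabla[\Psi_1(u,v)]+a(\nabla v)\cdot\nabla[\Psi_2(u,v)],\\
\mathcal H&=|\Psi_2|(H_u-H_v)^++\iota|\Psi_1+\Psi_2||H_u|.
\end{aligned}
$$
*Under (H2), condition (3.2) is not needed if $u$ is bounded in $(t_0,t)\times\Omega$.*

*Proof.* Let $S$ be smooth, odd, concave on $[0,\infty)$, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. Put $S_j(s)=jS(s/j)$, $u_j=S_j(u)$ and $v_j=S_j(v)$.

Under (H1), the right-hand sides of (2.2) for $u_j$ and $v_j$ belong to $L^1(Q_T)$. Under (H2), $H_u$ is integrable on every set $\{u>\delta\}$, $\delta>0$, by (3.1) and (2.1). In this case we make two changes.

- For $u$, we modify $S_j$ on $[0,k]$, keeping its values in $[0,k]$, so that it vanishes near $0$. This does not affect $\Psi(u_j,v_j)$.
- For $v$, we replace $H_v$ by the integrable function $\min(H_u,H_v)\chi_{\{u>k\}}$. Then (2.2) becomes a supersolution inequality, which suffices because $\Psi_2\le0$.

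Take Steklov averages in time, test with $\Psi_1$ and $\Psi_2$ evaluated at the averages, add, and remove the averaging. It remains to let $j\to\infty$.

The terms containing $S_j''(u)$ are bounded by $Cj^{\bar\sigma-2}\iint_{\{j<|u|<2j\}}|\nabla u|^p$, which tends to zero. The same holds for $v$. By (3.2), the other diffusion terms are dominated by a multiple of
$$(1+|u|)^{\sigma-2}|\nabla u|^p+(1+|v|)^{\sigma-2}|\nabla v|^p.$$

Under (H1), the source terms are dominated by Young's inequality, (2.1) and (3.1). They converge to $\Psi_1H_u+\Psi_2H_v\le\mathcal H$.

Under (H2), they vanish unless $u>\max(v,k)$. There $S_j'(u)\le S_j'(v)$ and $\Psi_1\le|\Psi_2|$, so their sum is at most
$$|\Psi_2(u_j,v_j)|(H_u-H_v)^+\le Cu^{\sigma-1-\theta}|\nabla u|^q\chi_{\{u>k\}}\in L^1(Q_T).$$
Dominated convergence concludes the proof. If $u$ is bounded under (H2), the truncations are inactive for large $j$ wherever $\nabla\Psi\ne0$, which gives the last assertion. ∎

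We apply the lemma with
$$\Psi(u,v)=\Phi(u,z),\qquad z=\frac{(u-v-k)^+}{\varepsilon},\qquad0<\varepsilon\le1,$$
where $\Phi_z,\Phi_{zz}\ge0$. Then $\Psi_1+\Psi_2=\Phi_u$ and $\Psi_2=-\Phi_z/\varepsilon$. Set
$$W=|\nabla u|+|\nabla v|,\qquad D=W^{p-2}|\nabla z|^2\quad(D=0\text{ if }W=0),$$
and let $U=(1+u^2)^{1/2}$ under (H1), $U=u$ under (H2). On $\{z>0\}$, assumption (A) and the monotonicity of $H$ in $s$ give
$$\mathcal Q\ge\alpha\Phi_{zz}D+\Phi_{uu}\,a(\nabla u)\cdot\nabla u-C|\Phi_{uz}|D^{1/2}W^{p/2},\tag{3.3}$$
$$\mathcal H\le C\,\Phi_zU^{-\theta}D^{1/2}W^{q-p/2}+\iota\,C|\Phi_u|(W^q+f).\tag{3.4}$$
If $W>3|\nabla u|$, then $\varepsilon|\nabla z|\ge W/3$. Hence
$$W^p\le3^p|\nabla u|^p+9\varepsilon^2D.\tag{3.5}$$

Finally, for $n\ge1$ define $F=F_n$ by $F(0)=F'(0)=0$ and $F''(s)=\min\{(1+s)^{\sigma-2},n\}$. Then $F(s)\approx sF'(s)\approx s^2F''(s)$, uniformly in $n$.

### 3.2. Proof of Theorem 2.2

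In the estimates below, constants do not depend on $\varepsilon$, $n$ or $v$.

*Step 1. The Lyapunov function.* Put
$$Y=(U^2+z^2)^{1/2},\qquad\varrho=Y/U,\qquad P=F''(Y).$$
Under (H1) take
$$\nu=2,\qquad\Phi=F(Y)-F(U),\qquad E=\{z>0\}.$$
Under (H2), use (Q) to choose $\nu\in(0,1)$ with $\theta\le(2-\nu)(\frac qp-\frac12)$, and take
$$\Phi=F(z)\big[(1-(u/z)^\nu)^+\big]^2,\qquad E=\{z>u\}.$$
In both cases, on $E$,
$$\Phi_{zz}\ge cP,\quad0\le\Phi_z\le CPY,\quad|\Phi_{uz}|\le CP\varrho^{1-\nu},\quad\Phi_{uu}\ge cP\varrho^{2-\nu}-CU^{\sigma-2}.\tag{3.6}$$

Under (H1), this holds because the Hessian of $F(Y)$ in $(u,z)$ is comparable to $P$ times the identity, and its mixed entry is $(F''(Y)-F'(Y)/Y)uz/Y^2$. We also have $|\Phi_u|\le CPY$.

Under (H2) we have $Y\approx z$ on $E$. With $\zeta=(u/z)^\nu$, differentiation and the inequality $zF'\ge F$ give
$$\Phi_{zz}\ge F''(1-\zeta)^2+\frac{2\nu^2\zeta^2F}{z^2},\qquad \Phi_{uu}=\frac{2\nu\zeta F}{u^2}\big(\nu\zeta+(1-\nu)(1-\zeta)\big),\qquad|\Phi_{uz}|\le\frac{C\zeta F}{uz},$$
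and $\Phi_u\le0$. This proves (3.6).

Since $Y\ge c(1+|u|+|v|)$ on $E$, the hypotheses of Lemma 3.1 hold for each fixed $\varepsilon$ and $n$.

*Step 2. A pointwise inequality.* On $E$ let
$$\mathcal E=P\,(D+\varrho^{2-\nu}W^p).$$
We have $\varepsilon^2\varrho^{2-\nu}\le C$, because $z\le u/\varepsilon$ under (H2). Thus (3.3), (3.5) and (3.6) give
$$\mathcal Q\ge c\,\mathcal E-CU^{\sigma-2}|\nabla u|^p-CP\varrho^{1-\nu}D^{1/2}W^{p/2}.$$
The last term is at most $C\varrho^{-\nu/2}\mathcal E$, so it is absorbed where $\varrho\ge\varrho_0$, for a large constant $\varrho_0$.

Where $\varrho\le\varrho_0$, we have $P\le CU^{\sigma-2}$, and by (3.5) that term is at most $CPD^{1/2}(|\nabla u|^{p/2}+\varepsilon D^{1/2})$. Therefore, for $\varepsilon\le\varepsilon_0$ small,
$$\mathcal Q\ge c_0\,\mathcal E-CU^{\sigma-2}|\nabla u|^p.\tag{3.7}$$

By the choice of $\nu$,
$$U^{-\theta}D^{1/2}W^{q-p/2}\le Y^{-\theta}D^{1/2}(\varrho^{2-\nu}W^p)^{\frac qp-\frac12}\le Y^{-\theta}(\mathcal E/P)^{q/p}.$$
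So (3.4), Young's inequality and (2.1) yield
$$\mathcal H\le CPY^{1-\theta}(\mathcal E/P)^{q/p}+\iota\,CfY^{\sigma-1}\le\tfrac{c_0}2\mathcal E+CY^\mu+\iota\,CfY^{\sigma-1}.\tag{3.8}$$

*Step 3. An estimate independent of $\varepsilon$.* Since $p\le2$, we have $|\nabla z|^p\le D+W^p$. This is the only use of that assumption.

Define $y\ge0$ by $y^\beta=z^{\beta-1}(z-2U)^+$. Then $y\le z$ and $Y\le C(U+y)$. In the limit $n\to\infty$,
$$y^\sigma\le C\Phi,\qquad|\nabla y^\beta|^p\le Cz^{\sigma-2}(|\nabla z|^p+|\nabla u|^p)\chi_{\{z>2U\}}\le C\mathcal E.$$
The function $y^\beta$ is a locally Lipschitz function of the Sobolev functions $(1+|u|)^{\beta-1}u$ and $(1+|v|)^{\beta-1}v$. Its extension by zero is therefore absolutely continuous on almost every line, and Lemma 1.1 applies as soon as $\nabla y^\beta\in L^p$.

Fix $t_0$ and set
$$
\begin{aligned}
J(t)&=\int_{t_0}^t\!\!\int_\Omega\big(y^\mu+\iota fy^{\sigma-1}\big),\\
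R(t)&=\int_\Omega z(U+z)^{\sigma-1}(t_0)+\int_{t_0}^t\!\!\int_\Omega\mathcal R,
\end{aligned}
$$
where $\mathcal R$ is the integrable function in (3.1). By (3.1) for $u$ and $v$, the function $J$ is finite and continuous.

Lemma 3.1, (3.7), (3.8) and Fatou's lemma as $n\to\infty$ show that the energy of $y$ on $(t_0,t)$ satisfies $\mathsf E\le C(J+R)$. By Lemma 1.1,
$$J\le C(J+R)^{1+p/N}+\iota\,C\|f\|_{L^r(t_0,t;L^m)}(J+R)^e .$$

Choose $\delta>0$ with $C(2\delta)^{1+p/N}<\delta/2$. There are $\tau,\eta_0>0$, independent of $t_0$, with the following property. If $t-t_0\le\tau$ and $\|z(t_0)\|_{L^\sigma}\le\eta_0$, then
$$R\le\delta,\qquad\iota\,C\|f\|_{L^r(t_0,t;L^m)}(2\delta)^e<\delta/2.$$
In that case $J$ cannot take the value $\delta$. Since $J(t_0)=0$, we get $J<\delta$, and hence $\|z(t)\|_{L^\sigma}\le C$.

We have proved that, for every $\varepsilon\le\varepsilon_0$,
$$\|(u-v-k)^+(t_0)\|_{L^\sigma}\le\eta_0\varepsilon\quad\Longrightarrow\quad\sup_{t_0\le t\le t_0+\tau}\|(u-v-k)^+(t)\|_{L^\sigma}\le C\varepsilon .$$
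If $u_0\le v_0$, let $\varepsilon\to0$ and iterate in time to obtain $u\le v+k$.

Under (H1), finitely many iterations also give the Lipschitz bound for $(u-v)^+$. The bound for $(u-v)^-$ follows by considering $-u$ and $-v$. ∎

### 3.3. Proof of Theorem 2.3

*Step 1. Bounded solutions.* Take $\varepsilon=n=1$ and $\Phi=F(z)u^{-\nu}$, with $\nu>0$ small. Setting $P=F''(z)u^{-\nu}$, we have
$$\Phi_{zz}=P,\qquad\Phi_{uu}\ge c\nu P(z/u)^2,\qquad|\Phi_{uz}|\le C\nu Pz/u,\qquad\Phi_u\le0.$$
Since $z\le u$, inequalities (3.3) and (3.5) give
$$\mathcal Q\ge(c-C\sqrt\nu)\,P\big(D+\nu(z/u)^2W^p\big).$$
Fix $\nu$ so that the first factor is positive. Two applications of Young's inequality in (3.4) give
$$\mathcal H\le\tfrac12\mathcal Q+C\Phi\,u^{-2\theta}W^{2q-p}\le\mathcal Q+Cu^{b_0}\Phi,\qquad b_0=\frac{2q-p(1+\theta)}{p-q}.$$
So $\Lambda(t)=\int_\Omega\Phi(t)$ satisfies
$$\Lambda(t)\le\Lambda(t_0)+C\int_{t_0}^t\!\!\int_\Omega u^{b_0}\Phi\tag{3.9}$$
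whenever $u$ is bounded on $(t_0,t)\times\Omega$. If $u$ is bounded in $Q_T$, Gronwall's lemma concludes the proof.

*Step 2. Smoothing.* Now let $f\in L^m(Q_T)$ with $m>1+N/p$. Put $b=\mu-\sigma$, so that $0<b_0\le b$ by (Q) and (2.1). We claim that for every $\eta>0$,
$$\|u(t)\|_{L^\infty}\le C_\eta+(\eta/t)^{1/b}.\tag{3.10}$$

Fix $t$ and $K\ge1$. Set $L=1+(\eta/t)^{1/b}$, $l_j=K+L(1-2^{-j})$, $t_j=t(1-2^{-j})$ and $I_j=\int_{t_j}^T\int_\Omega G_{l_j}(u)^\mu$.

Let $G=G_{l_{j+1}}(u)$. After the usual truncation and regularization, test the equation with $G^{\sigma-1}$ times a cutoff in time. By Young's inequality, the energy of $G$ on $(t_{j+1},T)$ is at most
$$C\int_{t_j}^T\!\!\int_\Omega\Big(\big(1+\tfrac{2^j}t\big)G^\sigma+G^\mu+fG^{\sigma-1}\Big).$$
On $\{G>0\}$ we have $G_{l_j}(u)\ge2^{-j-1}L$. Moreover $L\ge1$, $tL^b\ge\eta$ and $m'(\sigma-1)\le\mu$. Lemma 1.1 then gives
$$I_{j+1}\le C_\eta^{\,j+1}\big(I_j+I_j^{1/m'}\big)^{1+p/N},\qquad\text{where }\frac{1+p/N}{m'}>1.$$
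Hence $I_j\to0$ if $I_0$ is small enough. This holds for $K$ large, independently of $t$, and (3.10) follows.

*Step 3. The initial time.* By (3.10), inequality (3.9) holds for all $t_0>0$. We have $\Phi\le Cz^{\bar\sigma-\nu}$, and $z(t_0)\to0$ in $L^1$ while staying bounded in $L^\sigma$. So $\Lambda(t_0)\to0$ as $t_0\to0$. Then (3.9) and Hölder's inequality give
$$\Lambda(t)\le C\iint_{Q_t}u^{\mu-\nu}\le Ct^{\nu/\mu}.$$
On the other hand, (3.9), (3.10) and Gronwall's lemma give $\Lambda(t)\le C_\eta(t/t_0)^{C\eta}\Lambda(t_0)$. Choose $C\eta<\nu/\mu$ and let $t_0\to0$. We obtain $\Lambda\equiv0$. ∎

## 4. Uniqueness at natural growth

We prove Theorem 2.4(1). Replacing $u$ by $\gamma u$, we assume $\gamma=1$ in this section and the next.

By (H3), $|H|\le|\xi|^2$. So $e^u$ and $e^{-u}$ are subcaloric for every solution in $\mathcal X_{\exp}$. Extend $u_0$ by zero and let $e^{t\Delta}$ be the heat semigroup on $\mathbb R^N$. The maximum principle gives
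$$|u|\le\mathcal M:=\log\big(e^{t\Delta}e^{|u_0|}\big).\tag{4.1}$$
Thus $u$ is bounded for $t\ge t_0>0$. Bounded weak solutions with natural growth are locally Hölder continuous [LSU, Ch. V, §1], so $u$ is continuous in $Q_T$.

### 4.1. A family of regions in the $(u,v)$ plane

Let $K\ge2$ be the absolute constant of Lemma 4.2 below.

**Lemma 4.1.** *Under (ID) and (U) there is an unbounded $M\in C^2([0,\infty))$ such that*
$$M\ge0,\quad0<M'\le1,\quad M''\le M',\quad\int_0^\infty e^{-M}=\infty,\quad|\{|u_0|>M(\ell)\}|\le e^{-3K\ell}.$$

*Proof.* The function $M_0(\ell)=u_0^*(e^{-3K\ell})$ is nondecreasing and has the last two properties. It is $o(\ell)$ by (ID). If it is bounded, add $\log(1+\ell)$ to it.

The function $M_1(\ell)=\sup_{s\ge0}(M_0(\ell+s)-s)$ is nondecreasing and $1$-Lipschitz. It satisfies $M_1\ge M_0$, and $M_1(\ell)\le M_0(2\ell)$ for large $\ell$. Put
$$M_2(\ell)=\int_0^\infty M_1(\ell+s)e^{-s}ds,\qquad M(\ell)=\int_0^\infty M_2(\ell+s)e^{-s}ds.$$
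Then $M_1\le M\le M_1+2$, $0<M'\le1$ and $M''=M'-M_2'\le M'$. ∎

Let $u,v$ be two solutions with datum $u_0$. Set
$$w=\frac{u+v}2,\qquad y=\frac{u-v}2,\qquad\ell_*=M^{-1}(\max(|u|,|v|))=M^{-1}(|w|+|y|),$$
where $M^{-1}=0$ on $[0,M(0)]$.

The function $j=e^{KM^{-1}}$ satisfies $j''\ge(K-1)j'\ge j'$. Hence $s\mapsto j(\log s)$ is convex and nondecreasing, and so is its square. It follows that $e^{K\ell_*}$ is subcaloric. By (4.1), Jensen's inequality and Lemma 4.1,
$$\sup_{0\le t\le T}\int_\Omega e^{2K\ell_*(t)}<\infty.\tag{4.2}$$

The sublevel sets of $\ell_*$ are squares in the $(u,v)$ plane. We now cut off the corner of each square where $y$ is largest.

For $A_0>0$, let $A(\ell)$ solve
$$A'=\delta,\quad A(0)=A_0,\qquad\text{where}\quad\delta=B\omega,\quad B=1-e^{-A},\quad\omega=\tfrac18e^{A-M}.$$
Then $(\log B)'=\frac18e^{-M}$. Since $\int e^{-M}=\infty$, the function $A$ **blows up at a finite value** $\ell_1=\ell_1(A_0)$. This is the only use of (U). Also $A\to0$ locally uniformly as $A_0\to0$.

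Writing $\kappa=M'$, we have
$$\delta'=\delta(\omega-\kappa),\qquad\delta''=\delta\big[(\omega-\kappa)^2+\omega\delta-\omega\kappa-M''\big]\ge-\delta\kappa(1+\omega).\tag{4.3}$$
Let $\psi(w)=e^{|w|}-1-|w|$, so that $\psi\in C^2$ and $\psi''=|\psi'|+1$. Define
$$\mathcal F(w,y,\ell)=y-A+B\min\{\omega\psi(w),\tfrac12\},\qquad0\le\ell<\ell_1.$$
By (4.3), $\partial_\ell\mathcal F\le-\delta/2$ on both branches of the minimum. Moreover $\mathcal F\to-\infty$ as $\ell\to\ell_1$.

Let $\ell_c(w,y)$ be the zero of $\mathcal F(w,y,\cdot)$, or $0$ if there is none. It is locally Lipschitz, and
$$\ell_c<\ell_1,\qquad\ell_c=0\ \text{ if }y\le0,\qquad\ell_c\to\infty\ \text{ as }A_0\to0\ \text{ if }y>0.\tag{4.4}$$

### 4.2. The differential inequality

**Lemma 4.2.** *There is an absolute constant $K\ge2$ such that $\Box\ell_c\le K|\nabla\ell_c|^2$ near every point of $Q_T$ at which $\ell_c\ge\ell_*$ and $\ell_c>0$.*

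*Proof.* All functions of $\ell$ are evaluated at $\ell_c$. At such a point $y\ge A-\frac12$ and $|w|+|y|\le M$, so $\omega e^{|w|}\le e^{1/2}/8$. By continuity, in a neighbourhood we have
$$\omega e^{|w|}<\tfrac14,\qquad y+\delta\,\psi(w)=A.\tag{4.5}$$
There $\ell_c$ is a $C^2$ function of $(u,v)$, and the chain rule for bounded weak solutions applies.

The estimate to be proved is pointwise. The substitution $(u,v,H(\xi))\mapsto(-v,-u,-H(-\xi))$ preserves $y$ and (H3), so we may assume $w\ge0$. Put
$$\xi=\nabla w,\qquad\eta=\nabla\ell_c,\qquad\tau=\delta\psi'\in[0,\tfrac14],\qquad P=A'-\delta'\psi .$$
By (4.3) and (4.5),
$$P=\delta(1-\omega\psi+\kappa\psi)\ge\delta(\tfrac12+\kappa\psi).\tag{4.6}$$
Differentiating the identity in (4.5), we find
$$\nabla u=(1-\tau)\xi+P\eta,\qquad\nabla v=(1+\tau)\xi-P\eta,$$
and
$$P\,\Box\ell_c=\mathcal N-\delta\psi''|\xi|^2-2\delta'\psi'\,\xi\cdot\eta+(\delta'-\delta''\psi)|\eta|^2,\tag{4.7}$$
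where $\mathcal N=\frac{1+\tau}2H(\nabla u)-\frac{1-\tau}2H(\nabla v)$.

Let $\zeta=\kappa\eta$ and $d=P-\kappa\tau$. Since $\psi'=\psi+w$, we have $|d|\le\delta(1+\kappa w)\le\frac14$. Moreover
$$\nabla u=\zeta+(1-\tau)(\xi-\zeta)+d\eta,\qquad\nabla v=\zeta+(1+\tau)(\xi-\zeta)-d\eta .$$
By (H3), the function
$$\chi(s)=\frac{H(\zeta+s(\xi-\zeta))-H(\zeta)}s$$
has Lipschitz constant at most $|\xi-\zeta|^2$. Consequently
$$
\begin{aligned}
\mathcal N&\le\tau H(\zeta)+\tfrac{1-\tau^2}2\big(\chi(1-\tau)-\chi(1+\tau)\big)+C|d||\eta|(|\xi|+|\eta|)\\
&\le\tau|\zeta|^2+\tau|\xi-\zeta|^2+C|d||\eta|(|\xi|+|\eta|).
\end{aligned}
$$

Insert this in (4.7). Two cancellations occur.

- The coefficient of $|\xi|^2$ is $\tau-\delta\psi''=-\delta$.
- The coefficient of $\xi\cdot\eta$ is $-2\kappa\tau-2\delta'\psi'=-2\omega\tau$, and $\omega\tau\le\delta/4$.

Young's inequality therefore gives
$$P\,\Box\ell_c\le\Big[C\Big(\delta+|d|+\frac{d^2}\delta\Big)+2\kappa^2\tau+\delta'-\delta''\psi\Big]|\eta|^2 .$$
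Using $\kappa\le1$, $w^2\le2\psi$ and (4.3), the bracket is at most $C\delta(1+\kappa\psi)$. By (4.6) this is at most $CP$. All constants are absolute. ∎

### 4.3. Proof of Theorem 2.4(1)

Let
$$\Phi=\big(e^{K\max(\ell_*,\ell_c)}-e^K\big)^+.$$
Near a point where $\ell_c<\max(\ell_*,1)$, this equals the subcaloric function $(e^{K\ell_*}-e^K)^+$. Near any other point it is the maximum of that function and $e^{K\ell_c}-e^K$, which is subcaloric by Lemma 4.2. So $\Phi$ is subcaloric in $Q_T$.

Also $0\le\Phi\in L^2(t_0,T;H^1_0(\Omega))$ for $t_0>0$. Hence $\int_\Omega\Phi(t)\le\int_\Omega\Phi(t_0)$ for $0<t_0<t$.

By (4.4), $\Phi\le e^{K\ell_1}+e^{K\ell_*}$, so $\Phi(t_0)$ is bounded in $L^2(\Omega)$ by (4.2). As $t_0\to0$, both $u(t_0)$ and $v(t_0)$ tend to $u_0$ in measure, and $\ell_c=0$ when $y=0$. Vitali's theorem gives
$$\int_\Omega\Phi(t)\le\int_\Omega e^{KM^{-1}(|u_0|)}<\infty .$$
The right-hand side does not depend on $A_0$. Let $A_0\to0$. By (4.4) and Fatou's lemma, $\{y(t)>0\}$ has measure zero. Thus $u\le v$, and by symmetry $u=v$. ∎

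## 5. Nonuniqueness results

Both examples rest on the following lemma, in which $\mathcal M$ is given by (4.1).

**Lemma 5.1.** *Assume (H3) with $\gamma=1$, and (ID). Let $\mathcal O\Subset\Omega$ be open and let $\underline u$ be locally Lipschitz on $(0,t_1]\times\overline{\mathcal O}$. Suppose that:*

1. *$\underline u$ is a subsolution where $\underline u>-\mathcal M-1$;*
2. *$\underline u<-\mathcal M$ on $(0,t_1]\times\partial\mathcal O$;*
3. *$\underline u\le|u_0|+\mathcal M+C$, and $\limsup_{t\to0}\underline u\le u_0$ a.e. in $\mathcal O$.*

*Then (K) has a solution $u\in\mathcal X_{\exp}$ with $u\ge\underline u$ in $(0,t_1)\times\mathcal O$.*

*Proof.* The function $-\mathcal M$ is a nonpositive subsolution. So $V=\max(\underline u,-\mathcal M)$, extended by $-\mathcal M$ outside $\mathcal O$, is a subsolution in $(0,t_1)\times\Omega$.

For large $n$, let $u_n$ be a bounded weak solution on $(1/n,T)$ with datum $\max(V(1/n),T_n(u_0))$; it exists by [BMP]. Since $\nabla V$ is bounded for $t\ge1/n$, the function $z=e^{(V-u_n)^+}-1$ satisfies $\Box z\le C_n|\nabla z|$ with zero data. Hence $u_n\ge V$ for $t<t_1$.

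By hypothesis 3, the data converge to $u_0$ a.e., and all their exponential moments are bounded. Testing with $(e^{\lambda|u_n|}-1)\operatorname{sign}u_n$, $\lambda\ge2$, gives uniform bounds in the norms of $\mathcal X_{\exp}$.

By (4.1) and the Hölder estimates, a subsequence converges locally uniformly in $Q_T$. Testing the difference of two equations with $(u_n-u_j)\varphi^2$, $\varphi\in C_c^\infty(Q_T)$, shows that the gradients converge in $L^2_{\rm loc}$. So the limit $u$ solves the equation.

Finally, $e^{\pm u(t)}-1$ lies below the Dirichlet heat flow of $e^{\pm u_0}-1$, because the corresponding inequalities hold for $u_n$. Hence $u(t)\to u_0$ in measure, and therefore in $L^1$. ∎

### 5.1. Proof of Theorem 2.4(2)

Suppose that $u_0^*$ violates (U). We may assume $B_{2R}(0)\Subset\Omega$. Let $d(x)=R-|x|$ and $\phi(\rho)=u_0^*(|\{x\in\Omega:|d(x)|<\rho\}|)$. Take
$$u_0=\operatorname{sign}(d)\,\phi(|d|),\qquad H=-\operatorname{sign}(d)\,|\xi|^2 .$$
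This datum has the prescribed rearrangement and is bounded away from the sphere $\{d=0\}$. Moreover $\int_0e^{-\phi(\rho)}d\rho/\rho<\infty$.

*Step 1. Three caloric functions on the half-line $\rho>0$.* Let $E(t,\rho)=\operatorname{erfc}(\rho/2\sqrt t)$. Then $E(t,0)=1$ and $E_\rho(t,0)=-(\pi t)^{-1/2}$.

Let $L\ge1$ be large. Let $D$ be the solution with $D(t,0)=0$ and initial datum $D_0$, where $D_0=Le^{-\phi}$ on $(0,R/4)$ and $D_0=L$ beyond. Put $\epsilon(t)=\sqrt t\,(1+D_\rho(t,0))$. The formula
$$D_\rho(t,0)=\frac1{2\sqrt\pi\,t^{3/2}}\int_0^\infty\rho\,e^{-\rho^2/4t}D_0(\rho)\,d\rho$$
shows that $t\epsilon(t)$ is increasing, and that
$$\int_0^1\epsilon(t)\frac{dt}t\le2+C\int_0^\infty e^{-\rho^2/4}D_0(\rho)\frac{d\rho}\rho<\infty .$$

With $C_1$ to be chosen, define
$$b(t)=3-C_1\int_0^{2t}\epsilon(s)\frac{ds}s,\qquad P(t,\rho)=3E(t,\rho)+\int_0^tb'(s)E(t-s,\rho)\,ds.$$
We take $t$ so small that $b\ge2$. Then $P$ is caloric, $0<P\le3$ and $P(t,0)=b(t)$.

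Since $b$ is decreasing and $b(t/2)-b(t)\ge C_1\epsilon(t)/2$,
$$-\sqrt\pi\,P_\rho(t,0)=\frac{b(t)}{\sqrt t}+\int_0^tb'(s)\Big(\frac1{\sqrt{t-s}}-\frac1{\sqrt t}\Big)ds\le\frac{b(t)-cC_1\epsilon(t)}{\sqrt t}.\tag{5.1}$$

*Step 2. The subsolution.* Let $\mathcal O=\{|d|<R/2\}$ and $j(x)=(R/|x|)^{(N-1)/2}$. For $F=F(t,|d|)$ and $d\ne0$,
$$\Box(jF)=j\big(F_t-F_{\rho\rho}+c_N|x|^{-2}F\big),\qquad c_N=\tfrac{(N-1)(N-3)}4.$$
With $C_2=4|c_N|/R^2$ and $\rho=|d|$, set
$$\underline u=\begin{cases}-C_2t-\log\big(j\,(D+E/b)\big),&d\ge0,\\-C_2t+\log(jP),&d\le0.\end{cases}$$
Both expressions equal $\log b(t)-C_2t$ on the sphere.

The function $e^{-\underline u}$ is supercaloric in $\{d>0\}$, since $1/b$ increases. The function $e^{\underline u}$ is subcaloric in $\{d<0\}$. So $\underline u$ is a subsolution on each side.

On the sphere, using (5.1),
$$\partial_d\underline u(0^+)\ge\frac1{\sqrt{\pi t}}-\frac{C\epsilon(t)}{\sqrt t},\qquad\partial_d\underline u(0^-)\le\frac1{\sqrt{\pi t}}-\frac{(cC_1-C)\epsilon(t)}{\sqrt t},$$
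with $c,C$ independent of $C_1$. For $C_1$ large the jump of $\partial_d\underline u$ is nonnegative. Hence $\underline u$ is a subsolution in all of $\mathcal O$.

*Step 3. Conclusion.* As $t\to0$, $\underline u$ tends to $-\infty$ for $d<0$ and to $-\log(jD_0)$ for a.e. $d>0$. For $L$ large this limit is at most $u_0$. Since $\mathcal M$ is bounded on $\partial\mathcal O$, hypothesis 2 of Lemma 5.1 also holds for $L$ large and $t_1$ small.

By the maximum principle, $D+E$ dominates the heat flow on $\mathbb R$ of the nondecreasing function $\min(D_0,1)\chi_{\{\rho>0\}}$. So $D+E\ge\frac12e^{-\phi}$, and $\underline u\le|u_0|+C$.

Lemma 5.1 now gives a solution that is at least $\log2-C_2t$ on the sphere for small $t$.

The construction is unchanged if $d$ is replaced by $-d$, and this replacement gives the problem satisfied by $-u$. So there is also a solution that is at most $-\log2+C_2t$ on the sphere. Both solutions are continuous for $t>0$, so they are distinct. ∎

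### 5.2. Proof of Theorem 2.5

The functions $(x_2^2-x_1^2)/4t+c$ solve the equation for every $c$, and they all have the same initial values $\pm\infty$. We modify one of them into a subsolution with finite initial values. The mechanism resembles the nonuniqueness for first order nonconvex equations with discontinuous data [BSS].

We work in $\mathcal O=(-r,r)^2$ for $t\le\kappa(r)$, with $r$ small. Here
$$\kappa(x_2)=\frac{x_2^2}{|\log x_2^2|^{6}},\quad s=t+\kappa(x_2),\quad X=\frac{x_1^2}{4s},\quad\rho^2=t+x_2^2,\quad\lambda=\log\frac1{\rho^2}.$$
Then
$$c\rho^2\lambda^{-6}\le s\le\rho^2,\qquad\lambda\le\log\frac1s\le2\lambda,\qquad|\kappa''|+\Big|\frac{\kappa'}{x_2}\Big|+\frac{\kappa'^2}s\le C\lambda^{-6}.\tag{5.2}$$
Let $\Gamma(t,x_2)=t^{-1/2}e^{-x_2^2/4t}$ and $L>0$. Define $\underline u=\varphi(x_1,s)-\log P(t,x_2)$, where
$$
\begin{aligned}
\varphi&=-X-\tfrac12\log s-\frac1{\log(1/s)},\\
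P&=e^{-1}\Gamma(t,x_2)+\sum_{j\ge1}j^{-2}\Gamma(t+4^{-j},x_2)+L(x_2^2+2t).
\end{aligned}
$$

*Step 1. Size estimates.* With constants independent of $L$,
$$P\ge\frac c{\rho\lambda^2},\qquad|x_2\,\partial_2P|\le C\lambda P.\tag{5.3}$$
The first bound comes from the term with $4^{-j}\approx\rho^2$.

For the second, let $t'\ge t$ and $Z=x_2^2/4t'$. Then $|x_2\partial_2\Gamma(t',x_2)|=2Z\Gamma$. If $Z\le\lambda$, this is at most $2\lambda\Gamma$. If $Z>\lambda$, then $|x_2|\ge\rho/2$ and
$$Z\Gamma=\frac{2Z^{3/2}e^{-Z}}{|x_2|}\le\frac C{\rho\lambda^2}.$$
Summing over the terms of $P$ proves (5.3).

From (5.2) and (5.3),
$$\underline u\le-X+5\log\lambda+C.\tag{5.4}$$
Since $e^{|u_0|}=\log^6(1/|x|)$ in $\Omega$, near the origin we have
$$\mathcal M=6\log\log\frac1{t+|x|^2}+O(1)\le6\log\lambda+C.$$
Therefore, for $r$ small,
$$X\le12\log\lambda\qquad\text{wherever }\underline u>-\mathcal M-1.\tag{5.5}$$

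*Step 2. The differential inequality.* The function $P$ is caloric, and
$$\varphi_s-\varphi_{x_1x_1}-\varphi_{x_1}^2=-\frac1{s\log^2(1/s)}.$$
Hence
$$\Box\underline u-H(\nabla\underline u)=-\frac1{s\log^2(1/s)}-\varphi_s\kappa''+(\varphi_s^2-\varphi_{ss})\kappa'^2-2\varphi_s\kappa'\,\frac{\partial_2P}P .$$
We have $s|\varphi_s|+s^2|\varphi_{ss}|\le C(1+X)$. By (5.2), (5.3) and (5.5), on $\{\underline u>-\mathcal M-1\}$ the right-hand side is at most
$$-\frac1{4s\lambda^2}+\frac C{s\lambda^4}<0.$$
This is hypothesis 1 of Lemma 5.1.

*Step 3. Boundary and initial values.* On $|x_1|=r$ we have $s\le2\kappa(r)$, so $X=r^2/4s>12\log\log(1/s)\ge12\log\lambda$. By (5.5), $\underline u<-\mathcal M$ there. On $|x_2|=r$ the same inequality holds if $L$ is large. This is hypothesis 2.

Where $\underline u>0$, (5.5) gives $x_1^2\le48\rho^2\log\lambda$. So $\mathcal M=6\log\lambda+O(1)$ there, and (5.4) yields $\underline u\le\mathcal M+C$.

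Now let $t=0$ and $x_2\ne0$.

- If $|x_1|<|x_2|$, then $u_0=6\log\lambda+O(1)$.
- If $|x_1|>|x_2|$, then $X\ge\lambda^6/4$ and $u_0\ge-6\log\lambda$.

In both cases (5.4) gives $\underline u\le u_0$ for $r$ small. This is hypothesis 3.

*Step 4. Conclusion.* Lemma 5.1 gives a solution $u\ge\underline u$. By dominated convergence, $\sqrt t\,P(t,0)\to e^{-1}$ as $t\to0$. So $\underline u(t,0)\to1$, and $u(t,0)>0$ for small $t$.

The function $-u(t,x_2,x_1)$ solves the same problem and is negative at $x=0$ for small $t$. ∎

## 6. Comments on the thresholds

### 6.1. The double exponential

Condition (U) is of Osgood type, like Yudovich's condition for the Euler equations [Y]. It holds if $\exp(e^{\gamma|u_0|})\in L^1(\Omega)$, because then $e^{\gamma u_0^*(s)}\le\log(C/s)$.

It fails if $e^{\gamma u_0^*(s)}=\log\frac1s\,(\log\log\frac1s)^2$ near $s=0$. Such data satisfy $\exp(e^{\lambda|u_0|})\in L^1(\Omega)$ for every $\lambda<\gamma$. So both the double exponential and the constant $\gamma$ are optimal.

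### 6.2. Quadratic backward stochastic equations

Briand and Hu [BH] proved uniqueness for quadratic backward stochastic differential equations with convex or concave generator, among solutions for which $\sup_t|Y_t|$ has all exponential moments. Theorem 2.5 shows that this hypothesis on the generator cannot be removed.

Let $B$ be a planar Brownian motion and $X=\sqrt2B$, and take $T$ small. For either solution $u$ of Theorem 2.5, set $Y_t=u(T-t,X_t)$ and $Z_t=\sqrt2\,\nabla u(T-t,X_t)$ until $X$ leaves $\Omega$, and $Y=Z=0$ afterwards. Since $u$ is smooth for positive times, Itô's formula gives
$$Y_t=Y_T+\frac12\int_t^T\big((Z^1_s)^2-(Z^2_s)^2\big)\,ds-\int_t^TZ_s\cdot dB_s .$$
The two solutions have the same terminal value $Y_T$ and different values $Y_0$. By (4.1) and Doob's inequality, $\sup_t|Y_t|$ has all exponential moments for both.

### 6.3. Cases not covered

For $p>2$, our results do not cover sign-changing forcing terms, or unbounded solutions with forcing at or below the Aronson–Serrin exponent. Definition 2.1 excludes the strongly singular solutions of [MO, Section 4] whose truncations have infinite energy. Natural growth is treated only for $p=2$.
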